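\documentclass[12pt,oneside,reqno]{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Symp}{Symp}

\theoremstyle{plain}
\newtheorem{theox}{Theorem}
\renewcommand{\thetheox}{\Alph{theox}}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\theoremstyle{definition}
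\newtheorem{definition}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{subsection}

\title{Isolated complete intersection singularities, Dehn twists, and semi-simple quantum cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which isolated complete intersection singularities can appear in a degeneration of a smooth projective variety with semi-simple quantum cohomology. In odd dimension only nodes appear. In even dimension the answer is the $A_m$-singularities for the small quantum cohomology, and the simple and parabolic singularities for the big one. Every singularity on these lists occurs, in every dimension, and no Fano hypothesis is needed. This settles the case left open by Kawamoto and proves his conjecture on generic symplectic forms. The obstructions come from a theorem on arbitrary closed symplectic manifolds with semi-simple quantum cohomology: the classes of even-dimensional Lagrangian spheres form a finite root system, which has type A in the small case.
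\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context}

When a smooth projective variety degenerates, the singularities of the limit leave a trace in the smooth fiber. Their vanishing cycles can be represented by Lagrangian spheres \cite{Arn95,Don00}, so symplectic invariants of the smooth fiber can rule out singularities of the limit.

The invariant considered here is quantum cohomology, and the property we ask of it is semi-simplicity. This holds, for instance, for projective spaces, quadrics and Grassmannians \cite{Abr00}. It comes in three strengths, each implying the next:
\begin{itemize}
\item the small quantum cohomology $QH(X,\omega)$ is semi-simple for a given symplectic form $\omega$;
\item it is semi-simple for a generic form in the deformation class of $\omega$;
\item the big quantum cohomology is generically semi-simple. This is the notion customary in algebraic geometry.
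\end{itemize}

Kawamoto \cite[Theorem A]{Kaw23} found a link between semi-simplicity and singularities. Let $X$ be a smooth Fano variety of dimension $n$ and index $r$ whose small quantum cohomology is semi-simple for the anti-canonical form. Suppose that $X$ degenerates to a Fano variety with an isolated hypersurface singularity. He proved that the singularity has type $A_m$ when $n$ is even, and type $A_1$ or $A_2$ when $n$ is odd and $2r\nmid n+1$. His method is the theory of spectral invariants. He asked about the remaining odd case and about other classes of singularities \cite[Remark 1.2.1]{Kaw23}. He also conjectured that, for $n>2$, semi-simplicity for a generic form is enough \cite[Conjecture 3.3.1]{Kaw23}.

We give the full classification, for all three notions of semi-simplicity and for all isolated complete intersection singularities (ICIS for short).

\subsection{Isolated singularities and quantum cohomology}

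Our degenerations are arbitrary flat projective families with a polarization (Definition \ref{def:degen}). Nothing is assumed about the special fiber $X_0$ away from the point under consideration. The smooth fiber $X$ carries a K\"ahler form $\omega$ in the class of the polarization.

Let $(X,\omega)$ be a closed symplectic manifold of real dimension $2n$. We call a symplectic form $\omega'$ \emph{admissible} if it is deformation equivalent to $\omega$ and, in the case $n=2$, its class is a linear combination of $[\omega]$ and $c_1(X)$. Thus $\omega$ is admissible, and so is the anti-canonical form of a Fano variety. For $n>2$ the whole deformation class is admissible.

\begin{theox}[Algebraic geometry version]\label{thm:AG}
Let $X$ be a smooth projective variety of dimension $n\geq 2$. Suppose that $X$ degenerates to $X_0$, and that $X_0$ has an ICIS at a point $p$.
\begin{enumerate}
\item If $QH(X,\omega')$ is semi-simple for some admissible $\omega'$, then $(X_0,p)$ is
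\begin{itemize}
\item an $A_1$-singularity, if $n$ is odd;
\item an $A_m$-singularity for some $m\geq 1$, if $n$ is even.
\end{itemize}
\item If the big quantum cohomology of $X$ is generically semi-simple, then $(X_0,p)$ is
\begin{itemize}
\item an $A_1$-singularity, if $n$ is odd;
\item one of $A_m$, $D_m$, $E_6$, $E_7$, $E_8$, $\wt E_6$, $\wt E_7$, $\wt E_8$, $\wt D_{n+3}$, if $n$ is even.
\end{itemize}
\end{enumerate}
\end{theox}

Here $\wt D_{n+3}$ is the cone over a smooth intersection of two quadrics in $\PP^{n+1}$. The other symbols are recalled in Section \ref{sec:icis}.

\begin{remark}
\begin{enumerate}
\item Part (1) contains \cite[Theorem A]{Kaw23} and proves \cite[Conjecture 3.3.1]{Kaw23}. In odd dimension it removes the condition on the index and also excludes $A_2$.
\item For $n=2$ some restriction on $\omega'$ is necessary. The quartic del Pezzo surface is semi-simple for a generic form and degenerates to a surface with a $D_5$-singularity, as noted in \cite{Kaw23}.
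\item ``Complete intersection'' cannot be weakened to ``Gorenstein''. Projective space $\PP^n$ degenerates to the projective cone over any smooth hypersurface of degree $n+1$, embedded by $\cO(n+1)$. This cone is a Gorenstein Fano variety, and its vertex is an isolated singularity that is on neither list.
\end{enumerate}
\end{remark}

We deduce Theorem \ref{thm:AG} from a statement about symplectic manifolds, in which monotonicity is not required. Write $\cR\subset H^n(X;\Q)$ for the set of classes Poincar\'e dual to oriented Lagrangian spheres in $(X,\omega)$.

\begin{theox}[Symplectic topology version]\label{thm:SG}
Let $(X,\omega)$ be a closed symplectic manifold of real dimension $2n\geq 4$.
\begin{enumerate}
\item Assume that the big quantum cohomology is generically semi-simple. Then $\Symp(X,\omega)$ acts on $H^*(X;\Q)$ through a finite group.
\begin{itemize}
\item If $n$ is odd, then $H^n(X;\Q)=0$. So $X$ contains no $A_2$-configuration of Lagrangian spheres.
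\item If $n$ is even, the intersection form is definite on the span of $\cR$, and $\cR$ is a finite root system (possibly empty) with components of type A, D or E.
\end{itemize}
\item Assume that $n$ is even and that $QH(X,\omega')$ is semi-simple for some admissible $\omega'$. Then
\[
\cR=A_{m_1}\sqcup\dots\sqcup A_{m_k},\qquad \sum_i (m_i+1)\leq \chi(X).
\]
In particular $X$ contains no $D_4$-configuration. Moreover, suppose that an integer $r\geq1$ divides the values of $c_1(X)$ on $\pi_2(X)$. If $\cR\neq\emptyset$, then $r\mid n$. If some $m_i\geq 2$, then $2r\mid n$.
\end{enumerate}
\end{theox}

So the Fano index does matter, but in even dimension.

\begin{corol}\label{cor:index}
In Theorem \ref{thm:AG}(1), let $X$ be Fano of index $r$ and let $n$ be even. Then $r\mid n$, and $p$ is a node unless $2r\mid n$.
\end{corol}

The proofs use Dehn twists and the axioms of Gromov--Witten theory, and no Floer theory. Several ingredients have precedents, which we now describe.

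\textit{Lagrangian spheres.} For Lagrangian spheres in four-manifolds, Seidel \cite{Sei08} used the Dehn twist to show that the ideal generated by $[L]$ is two-dimensional. In the monotone case, Biran--Membrez \cite{BM16} proved that $[L]^3$ is a multiple of $[L]$ and that it vanishes when $r\nmid n$. They also used the Dehn twist. Sanda \cite{San21} showed that a sphere with $[L]^3\neq0$ determines two field factors, and Kawamoto \cite{Kaw23} showed that homologically intersecting spheres share one. Proposition \ref{prop:dichotomy} derives these facts from the reflection symmetry alone, and also treats the nilpotent case. Kawamoto expected his conjecture to follow from the theory of Fukaya categories in \cite{AFOOO26}, which has since appeared. We do not need it.

\textit{Monodromy.} Hu \cite{Hu15,Hu21} used monodromy to study the quantum cohomology of complete intersections. He pointed out that a continuous symmetry is incompatible with generic semi-simplicity, and the finiteness in Theorem \ref{thm:SG}(1) is an application of that principle. Galkin--Leung--Li--Xiong \cite{GLLX25} used monodromy to disprove semi-simplicity for hyperplane sections of coadjoint varieties of types D and E. Benedetti--Billi--Perrin \cite{BBP26} study the monodromy and big quantum cohomology of such sections further.

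\textit{Hodge theory.} The vanishing of odd cohomology is due to Hertling--Manin--Teleman \cite{HMT09}, and for odd $n$ it is all that we need about quantum cohomology. They also show that a projective $X$ as in Theorem \ref{thm:AG}(2) has only classes of type $(j,j)$. Together with the Hodge--Riemann relations, this gives a second route to that part of Theorem \ref{thm:AG}, though not to Theorem \ref{thm:SG}.

\subsection{Sharpness}

Neither list in Theorem \ref{thm:AG} can be shortened, in any dimension.

\begin{theox}\label{thm:sharp}
Let $n\geq 2$.
\begin{enumerate}
\item Every $n$-dimensional singularity listed in Theorem \ref{thm:AG}(1) occurs in a degeneration of some $X$ for which $QH(X,\omega)$ is semi-simple.
\item Every $n$-dimensional singularity listed in Theorem \ref{thm:AG}(2) occurs in a degeneration of some $X$ whose big quantum cohomology is generically semi-simple.
\item Let $k\geq2$ be even and $1\leq m\leq k$. There is a smooth Fano variety of dimension $2k-2$, with semi-simple quantum cohomology for the anti-canonical form, that degenerates to a Fano variety with an $A_m$-singularity.
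\end{enumerate}
In each case $X_0$ can be taken to have only isolated singularities.
\end{theox}

The main step is to prove semi-simplicity for certain divisors in $\PP^k\times\PP^k\times\PP^1$ that are in general not Fano (Proposition \ref{prop:divisor}). Part (2) also uses theorems of Iritani and Hu, and part (3) rests on a theorem of Benedetti--Perrin.

\begin{remark}
Smooth Fano varieties of a fixed dimension form a bounded family, so among them $m$ is bounded in terms of $n$. We do not determine the best such bound for even $n\geq 4$.
\end{remark}

\subsection{Beyond semi-simplicity}

The restriction to type A comes from a dichotomy that holds with no hypothesis on quantum cohomology. We call a set of spheres \emph{connected} if the graph that joins two spheres when their intersection number is non-zero is connected.

\begin{theox}\label{thm:general}
Let $(X,\omega)$ be a closed symplectic manifold of real dimension $2n$ with $n$ even, and let $\omega'$ be admissible. Let $L_1,\dots,L_k$ be a connected set of oriented Lagrangian spheres whose intersection matrix has rank $\rho$. Then exactly one of the following holds in $QH(X,\omega')$.
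\begin{enumerate}
\item[(i)] There are units $e_0,\dots,e_\rho$ of distinct field factors and a scalar $c\neq0$ such that every $[L_l]$ has the form $c(e_i-e_j)$.
\item[(ii)] All the $[L_l]$ satisfy $[L_l]^3=0$ and lie in one local factor. This factor has dimension at least $\rho+2$ and embedding dimension at least $\rho$. If $\rho\geq 3$, it is not a complete intersection ring.
\end{enumerate}
\end{theox}

\begin{corol}\label{cor:lci}
For even $n$, the conclusion of Theorem \ref{thm:AG}(1) holds as soon as each local factor of $QH(X,\omega')$ is a complete intersection ring or has embedding dimension at most three.
\end{corol}

Local factors of the kind described in (ii) are visible in the explicit presentations computed in \cite{BBP26}.

\subsection{Structure of the paper}

Section \ref{sec:prelim} collects the background. Theorem \ref{thm:general} is proved in Section \ref{sec:D} and Theorem \ref{thm:SG} in Section \ref{sec:B}. In Section \ref{sec:A} we realize the vanishing cycles of an arbitrary ICIS by Lagrangian spheres, and deduce Theorem \ref{thm:AG} and the two corollaries. Section \ref{sec:C} contains the examples for Theorem \ref{thm:sharp}.

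\section{Preliminaries}\label{sec:prelim}

\subsection{Semi-simplicity of quantum cohomology}

Let $(X,\omega)$ be a closed connected symplectic manifold of real dimension $2n$. We use the genus zero Gromov--Witten invariants $\langle a_1,\dots,a_k\rangle_\beta$ of \cite{FO99}. For monotone manifolds those of \cite{MS04} suffice, and for projective varieties they agree with the algebraic ones \cite{LT99}. They depend only on the deformation class of $\omega$ and satisfy the usual axioms.

Let $\Lambda$ be the universal Novikov field over $\C$, with variable $T$. It is algebraically closed. Put $H=H^{\mathrm{ev}}(X;\C)$, choose a basis $\phi_a\in H^{2d_a}(X;\C)$, and write $\bt=\sum t_a\phi_a$. The big quantum product on $H\otimes\Lambda[[\bt]]$ is defined by
\[
\int_X (u*v)\cup w=\sum_{k,\beta}\frac{1}{k!}\langle u,v,w,\underbrace{\bt,\dots,\bt}_{k}\rangle_\beta\,T^{\omega(\beta)}.
\]
Setting $\bt=0$ gives the small quantum cohomology $QH(X,\omega)=H\otimes\Lambda$. It is \emph{semi-simple} if it is a product of fields. Let $\K$ be an algebraic closure of the fraction field of $\Lambda[[\bt]]$. The big quantum cohomology is \emph{generically semi-simple} if $H\otimes\K$ is a product of fields.

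Both properties are detected by the discriminant of the trace form. By the divisor axiom it can be written as
\begin{equation}\label{eq:disc}
\sum_{\beta\in H_2(X;\Z)/\mathrm{torsion}} D_\beta(\bt')\,e^{\bt''\cdot\beta}\,T^{\omega(\beta)},
\end{equation}
where $\bt''$ is the degree two part of $\bt$ and $\bt'=\bt-\bt''$. The series $D_\beta$ depend only on the deformation class. By Gromov compactness, finitely many $\beta$ contribute to each power of $T$, and their exponentials are linearly independent. Hence generic semi-simplicity means that some $D_\beta\neq0$. It depends only on the deformation class, and it follows from the semi-simplicity of $QH(X,\omega')$ for any one form $\omega'$ in that class.

Restricting to even classes loses nothing, by the following lemma.

\begin{lemma}[\cite{HMT09}]\label{lem:odd}
If the big quantum cohomology is generically semi-simple, then $H^{\mathrm{odd}}(X;\Q)=0$.
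\end{lemma}

\begin{proof}
The product extends to a supercommutative product on $H^*(X;\C)\otimes\K$. If $u,v$ are odd, then $u*v$ is even and has square zero. So $u*v=0$, and $\int_X u\cup v=\int_X u*v=0$. Now apply Poincar\'e duality.
\end{proof}

\subsection{Dehn twists}

Let $n$ be even, and put $(u,v)=(-1)^{n/2}\int_X u\cup v$. With this sign, every $\alpha\in\cR$ has $(\alpha,\alpha)=2$. By the Picard--Lefschetz formula, the Dehn twist about a Lagrangian sphere with class $\alpha$ acts on $H^*(X)$ by the reflection
\[
s_\alpha(u)=u-(u,\alpha)\alpha .
\]
The Dehn twist is a symplectomorphism \cite{Sei03}. Therefore $s_\alpha$ preserves $\cR$, $[\omega]$, $c_1(X)$ and the Gromov--Witten invariants. If $n>2$, it is the identity on $H^2(X)$. In all cases it fixes the class of every admissible form, which proves the following.

\begin{lemma}\label{lem:twist}
If $\alpha\in\cR$ and $\omega'$ is admissible, then $s_\alpha$ is an automorphism of the algebra $QH(X,\omega')$.
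\end{lemma}

\subsection{Degeneration}

\begin{definition}\label{def:degen}
A \emph{degeneration} of a smooth projective variety $X$ consists of a flat projective morphism $\cX\to C$ to a smooth connected curve, a relatively ample line bundle (the polarization), and a point $0\in C$. We require that the fibers $X_t$ with $t\neq0$ are smooth and that one of them is $X$.
\end{definition}

Give each smooth fiber a K\"ahler form in the class of the polarization. By Moser's theorem they are all symplectomorphic, so we may replace $X$ by a fiber close to $X_0$. If $X$ and $X_0$ are Fano and $X_0$ is Gorenstein, the relative anti-canonical bundle is ample over a Zariski open subset of $C$ containing both base points. The degenerations of \cite{Kaw23} are therefore covered by our definition.

\subsection{Isolated complete intersection singularities}\label{sec:icis}

By an ICIS we mean a singular germ of dimension $n$ that is a complete intersection and is smooth away from its base point. The hypersurface singularities in Theorem \ref{thm:AG} are obtained by adding $n-2$ squares of new variables to the following polynomials:
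\begin{gather*}
A_m:\ z^2+y^2+x^{m+1},\qquad D_m:\ z^2+xy^2+x^{m-1}\quad(m\geq4),\\
E_6:\ z^2+y^3+x^4,\qquad E_7:\ z^2+y^3+yx^3,\qquad E_8:\ z^2+y^3+x^5,\\
\wt E_6:\ g_3(x,y,z),\qquad \wt E_7:\ z^2+g_4(x,y),\qquad \wt E_8:\ z^2+y^3+ayx^4+bx^6 .
\end{gather*}
Here $g_3$, $g_4$ are homogeneous of degrees $3$, $4$, and the coefficients in the last row are any for which the singularity is isolated.

We recall some facts from \cite{Loo84}. The Milnor fiber $F$ is a smooth fiber of a versal deformation inside a small ball. A path from its base point to a general point of the discriminant, where the fiber has a single node, determines a \emph{vanishing cycle} in $H_n(F)$. The vanishing cycles generate $H_n(F)$. An ICIS is \emph{adjacent} to the singularities that occur on arbitrarily small deformations of it, including itself. If it is adjacent to $A_m$ or $D_m$, then it has $m$ vanishing cycles that intersect according to that Dynkin diagram.

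The following classification is due to Arnold for hypersurfaces and to Ebeling in general.

\begin{theo}[\cite{Arn73,Ebe87a,Ebe87b}]\label{thm:semidef}
Let $n\geq2$ be even. If the intersection form on $H_n(F)$ is semi-definite, then the ICIS is one of $A_m$, $D_m$, $E_6$, $E_7$, $E_8$, $\wt E_6$, $\wt E_7$, $\wt E_8$, $\wt D_{n+3}$.
\end{theo}

\begin{lemma}\label{lem:adjacent}
Let $n\geq2$. An ICIS that is not of type A is adjacent to $D_4$. An ICIS other than $A_1$ is adjacent to $A_2$.
\end{lemma}

\begin{proof}
Write the germ as $f_1=\dots=f_c=0$ in $\C^{n+c}$, where no $f_j$ has a linear part.

Suppose first that $c\geq2$. Adding $\eps z_{n+j}$ to $f_j$ for $j\geq3$ reduces us to $c=2$. Some non-trivial linear combination of $f_1$ and $f_2$ has degenerate quadratic part $q$, and we may assume that it is $f_1$. There is a hyperplane $\{\ell=0\}$ on which $q$ has corank at least two. Indeed, any hyperplane will do if $q$ has rank at most one. Otherwise take $\ell=q(w,\cdot)$, with $w$ isotropic and not in the kernel of $q$. Adding $\eps\ell$ to $f_2$ now gives a hypersurface singularity of corank at least two.

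A hypersurface singularity of corank at most one has type A, by the splitting lemma. If the corank is at least two, add a small quadratic form that makes it exactly two, and then a small general cubic form. The result is $D_4$. Finally, $D_4$ and $A_m$ with $m\geq2$ are adjacent to $A_2$.
\end{proof}

\section{Proofs}

\subsection{Reflections of Frobenius algebras: proof of Theorem \ref{thm:general}}\label{sec:D}

Let $Q$ be a finite-dimensional commutative unital algebra over an algebraically closed field $K$ of characteristic zero. Let $\theta\colon Q\to K$ be a linear form for which the pairing $(u,v)=\theta(uv)$ is non-degenerate. Call $\alpha\in Q$ a \emph{root} if $(\alpha,\alpha)=2$ and $s_\alpha(u)=u-(u,\alpha)\alpha$ is an algebra automorphism. Connectedness of a set of roots is defined as for spheres.

\begin{prop}\label{prop:dichotomy}
Let $\Delta$ be a non-empty connected set of roots, and let $\rho$ be the rank of the pairing on its span. Then exactly one of the following holds.
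\begin{enumerate}
\item[(i)] There are units $e_0,\dots,e_\rho$ of distinct one-dimensional factors of $Q$ and $c\in K^\times$ such that $\theta(e_j)=c^{-2}$ for all $j$, and every element of $\Delta$ has the form $c(e_i-e_j)$.
\item[(ii)] Every $\alpha\in\Delta$ has $\alpha^3=0$, and $\Delta$ lies in one local factor of $Q$. Its residue character $\lambda$ satisfies $u\alpha^2=\lambda(u)\alpha^2$ for all $u\in Q$ and $\alpha\in\Delta$. The factor has dimension at least $\rho+2$ and embedding dimension at least $\rho$, and it is not a complete intersection if $\rho\geq3$.
\end{enumerate}
\end{prop}

\begin{proof}
\textit{A single root.} The eigenspaces of $s_\alpha$ are the subalgebra $\alpha^\perp$, for the eigenvalue $1$, and the line $K\alpha$, for the eigenvalue $-1$. So there is a character $\lambda$ of $\alpha^\perp$ with
\[
u\alpha=\lambda(u)\alpha\qquad(u\in\alpha^\perp).
\]
Both $1$ and $\alpha^2$ lie in $\alpha^\perp$. Hence $\theta(\alpha)=0$ and $\alpha^3=b\alpha$, where $b=\lambda(\alpha^2)$. Since $\theta(\alpha^2)=2$, the ideal $Q\alpha$ has basis $\alpha,\alpha^2$.

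Suppose that $b\neq0$, and write $b=c^2$. Then $e_\pm=(\alpha^2\pm c\alpha)/2b$ are orthogonal idempotents that span the ideal $Q\alpha$. Therefore $Qe_\pm=Ke_\pm$, and
\[
\alpha=c(e_+-e_-),\qquad \theta(e_\pm)=c^{-2}.
\]

Suppose that $b=0$, and extend $\lambda$ linearly by $\lambda(\alpha)=0$. Then $u\alpha^2=\lambda(u)\alpha^2$ for all $u\in Q$, so $\lambda$ is a character of $Q$. Its kernel maps $\alpha$ into $K\alpha^2$ and annihilates $\alpha^2$. Thus $\alpha$ lies in the local factor $Q'$ belonging to $\lambda$, and in fact in its maximal ideal $\fm$. The socle of $Q'$ is one-dimensional because the pairing is non-degenerate. It is spanned by $z=\alpha^2/2$, and the condition $\theta(z)=1$ determines $z$ independently of $\alpha$. Applying $\theta$ to $u\alpha\in Kz$ gives
\begin{equation}\label{eq:socle}
u\alpha=(u,\alpha)z\qquad(u\in\fm).
\end{equation}

\textit{A connected set.} If $(\alpha,\alpha')\neq0$, then $\alpha\alpha'\neq0$. So $\alpha$ and $\alpha'$ have non-zero components in a common local factor. This factor is a field when $b\neq0$ and is non-reduced when $b=0$. Hence either $b\neq0$ for all roots in $\Delta$, or $b=0$ for all of them.

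In the first case, two non-orthogonal roots share an idempotent $e$, so both have $b=\theta(e)^{-1}$. Thus one value of $c$ serves for all of $\Delta$. The roots are the edges of a connected graph whose vertices are idempotents $e_j$. They span the space of all $\sum x_je_j$ with $\sum x_j=0$, on which the pairing is non-degenerate. So there are $\rho+1$ vertices, and (i) holds.

In the second case, all the roots lie in the same local factor $Q'$. Choose orthonormal vectors $v_1,\dots,v_\rho$ in their span. By \eqref{eq:socle}, $v_iv_j=\delta_{ij}z$ and $v_i\fm^2=0$. In particular $(v_i,\fm^2)=0$, so the $v_i$ are linearly independent modulo $\fm^2$. As $z\in\fm^2$, the elements $1,v_1,\dots,v_\rho,z$ are linearly independent. This gives the two lower bounds.

Complete the $v_i$ to a basis of $\fm/\fm^2$ by elements $w_1,\dots,w_e\in\fm$ orthogonal to all the $v_i$. Then $v_iw_l=0$ by \eqref{eq:socle}. These generators give a minimal presentation $Q'=K[[x,y]]/I$, and $I$ contains the linearly independent quadrics
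\[
x_ix_j\ \ (i<j),\qquad x_i^2-x_1^2\ \ (i>1),\qquad x_iy_l .
\]
Since $I\subset(x,y)^2$, they remain independent modulo $(x,y)I$. So $I$ needs at least $\binom{\rho+1}{2}-1+\rho e$ generators. For $\rho\geq3$ this exceeds the number $\rho+e$ of variables, and $Q'$ is not a complete intersection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Take $Q=QH(X,\omega')$ and $\theta=(-1)^{n/2}\int_X$. The classes $[L_l]$ are roots by Lemma \ref{lem:twist}, so Proposition \ref{prop:dichotomy} applies.
\end{proof}

\begin{remark}\label{rem:graph}
In case (i), the reflection in $c(e_i-e_j)$ exchanges $e_i$ and $e_j$ and fixes the other $e_l$. Two roots are orthogonal exactly when their edges are disjoint. An edge cannot meet three pairwise disjoint edges, so case (i) excludes the diagram $D_4$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:SG}}\label{sec:B}

\begin{proof}[Proof of Theorem \ref{thm:SG}(1)]
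The odd cohomology vanishes by Lemma \ref{lem:odd}. The two spheres of an $A_2$-configuration have intersection number $\pm1$, so no such configuration exists when $n$ is odd.

\textit{Finiteness.} Let $e_i$ be the primitive idempotents of $H\otimes\K$. For $v=\sum v_a\phi_a\in H\otimes\K$, write $\partial_v=\sum v_a\partial_a$, where $\partial_a=\partial/\partial t_a$ is extended to a derivation of $\K$. Consider the Euler field
\[
E=c_1(X)+\sum_a(1-d_a)t_a\phi_a=\sum_i u_ie_i .
\]
Its eigenvalues $u_i$ are canonical coordinates \cite{Dub96}, in the sense that
\begin{equation}\label{eq:canonical}
v=\sum_i(\partial_vu_i)\,e_i\qquad\text{for all }v\in H\otimes\K .
\end{equation}
We recall the argument. Let $C_a$, $U$ and $P_i$ be the operators of multiplication by $\phi_a$, $E$ and $e_i$, and let $\mu(\phi_a)=d_a\phi_a$. The symmetry of the invariants gives $\partial_aC_b=\partial_bC_a$. The dimension and divisor axioms give $\partial_EC_a=d_aC_a+[C_a,\mu]$. Hence
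\[
\partial_aU=(1-d_a)C_a+\partial_EC_a=C_a+[C_a,\mu].
\]
Now differentiate $u_i=\tr(P_iU)$. The term $\tr((\partial_aP_i)U)$ vanishes, because $\partial_aP_i$ exchanges the image and the kernel of $P_i$, while $U$ preserves them. The term $\tr(P_i[C_a,\mu])$ vanishes because $P_i$ commutes with $C_a$. What remains is $\partial_au_i=\tr(P_iC_a)$, which is \eqref{eq:canonical}.

Let $\Gamma\subset GL(H)$ be the image of $\Symp(X,\omega)$, and let $G$ be its Zariski closure. An element $g\in\Gamma$ preserves degrees, $c_1(X)$, $[\omega]$ and the Gromov--Witten invariants. So $U(g\bt)=gU(\bt)g^{-1}$, and the coefficients of the characteristic polynomial of $U$ are $\Gamma$-invariant elements of $\Lambda[[\bt]]$. Expand them by degree in $\bt$ and by powers of $T$. Each term is a $\Gamma$-invariant complex polynomial on $H$, and is therefore $G$-invariant.

Let $\xi$ lie in the Lie algebra of $G$, and put $v=\xi\bt$. The derivation $\partial_v$ kills the coefficients of the characteristic polynomial, so it kills its roots $u_i$. By \eqref{eq:canonical}, $v=0$ and hence $\xi=0$. The algebraic group $G$ thus has dimension zero, and $\Gamma$ is finite.

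\textit{The root system.} Let $n$ be even. The reflection $s_\alpha\in\Gamma$ determines $\alpha\in\cR$ up to sign, so $\cR$ is finite. Choose a $\Gamma$-invariant Euclidean inner product $B$ on $H^n(X;\R)$. Each $s_\alpha$ is the $B$-orthogonal reflection in $\alpha$, so
\[
(v,\alpha)=\frac{2B(v,\alpha)}{B(\alpha,\alpha)}\qquad\text{for all }v\in H^n(X;\R).
\]
By symmetry, $B(\alpha,\alpha)=B(\alpha',\alpha')$ whenever $(\alpha,\alpha')\neq0$. Thus $(\cdot,\cdot)$ is a positive multiple of $B$ on the span of each connected component of $\cR$. Different components are orthogonal for both forms. So $(\cdot,\cdot)$ is positive definite on the span of $\cR$. The vectors in $\cR$ have square $2$ and integral products, and $\cR$ is stable under its reflections. It is therefore a simply laced root system.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SG}(2)]
By Lemma \ref{lem:twist}, $\cR$ is a set of roots of $Q=QH(X,\omega')$. Let $\Delta$ be a connected component of $\cR$, of rank $m$. Since $Q$ is reduced, case (i) of Proposition \ref{prop:dichotomy} holds. The reflections in $\Delta$ are the transpositions along the edges of a connected graph on $e_0,\dots,e_m$, so they generate the symmetric group. They preserve $\Delta$. Hence
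\[
\Delta=\{c(e_i-e_j): i\neq j\},
\]
which is the root system $A_m$. Different components are orthogonal and so involve disjoint sets of idempotents. Therefore $\sum(m_i+1)\leq\dim Q$, and $\dim Q=\chi(X)$ by Lemma \ref{lem:odd}.

Let $\zeta$ be a primitive $r$-th root of unity, and let $\gamma$ act on $H^{2j}(X)$ by $\zeta^j$. By the dimension axiom, $\gamma$ is an automorphism of $Q$, so it permutes the primitive idempotents. For a root $c(e_i-e_j)\in H^n(X)$ we obtain
\[
\gamma(e_i)-\gamma(e_j)=\zeta^{n/2}(e_i-e_j).
\]
This forces $\zeta^{n/2}=\pm1$, that is, $r\mid n$. If $\zeta^{n/2}=-1$, then $\gamma$ exchanges the two idempotents of every root. This cannot hold for both $c(e_0-e_1)$ and $c(e_1-e_2)$. So if some $m_i\geq2$, then $\zeta^{n/2}=1$, that is, $2r\mid n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:AG}: from vanishing cycles to Lagrangian spheres}\label{sec:A}

The total space of the degeneration may be singular at $p$, and deformations of the germ $(X_0,p)$ need not extend to algebraic deformations of $X_0$. They do extend symplectically, and this is enough.

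\begin{prop}\label{prop:lag}
Let $X$ degenerate to $X_0$ with an ICIS at $p$. Identify $X$ with a fiber close to $X_0$, so that it contains the Milnor fiber $F$. Then the image in $H_n(X)$ of every vanishing cycle is the class of a Lagrangian sphere in $(X,\omega)$.
\end{prop}

\begin{proof}
Over a disc around $0$, with coordinate $t$, use a power of the polarization to embed the fibers in $\PP^N$. After rescaling, we may take $\omega$ to be the restriction of the Fubini--Study form. Choose affine coordinates $z$ centered at $p$. Near $p$, the fiber $X_0$ is defined by $N-n$ equations. By flatness they lift to equations $f(z,t)=0$ for $\cX$. Choose polynomial maps $g_j\colon\C^N\to\C^{N-n}$, including a basis of the constant maps, such that
\[
f(z,0)+\sum_j s_jg_j(z)=0
\]
is a versal deformation of $(X_0,p)$. It remains versal when $f(z,0)$ is replaced by $f(z,t)$ and $t$ is counted among the parameters.

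Choose $\eps$ so small that $3\eps$ is a Milnor radius. Let $\psi$ be a smooth function equal to $1$ near the ball $\{|z|\leq\eps\}$ and supported in $\{|z|<2\eps\}$. Define $X_{t,s}\subset\PP^N$ to be $X_t$ outside $\{|z|<2\eps\}$, and to be
\[
f(z,t)+\psi(z)\sum_j s_jg_j(z)=0
\]
in $\{|z|<3\eps\}$. Let $(t,s)$ range over a sufficiently small ball $S$. In the shell $\{\eps\leq|z|\leq2\eps\}$, the set $X_{t,s}$ is $C^1$-close to the complex manifold $X_0$, so it is smooth and symplectic there. Elsewhere it is complex analytic. In $\{|z|\leq\eps\}$ it is the versal deformation, whose discriminant we call $D\subset S$.

Over $S^\circ=S\setminus(D\cup\{t=0\})$, the $X_{t,s}$ therefore form a fiber bundle of closed symplectic submanifolds of $\PP^N$. The class of the symplectic form is locally constant. By Moser's theorem, parallel transport along any path in $S^\circ$ is realized by a symplectomorphism. We identify $X$ with a fiber $X_{t_0,0}$, $t_0\neq0$.

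A vanishing cycle is given by a path from $(t_0,0)$ to a general point of $D$. The hyperplane $\{t=0\}$ is not contained in $D$, so we may assume that the path, including its endpoint, avoids it. Take a small holomorphic disc transverse to $D$ at the endpoint. Over this disc, near the node, the family is a holomorphic function with a non-degenerate critical point on a K\"ahler manifold. Its vanishing cycle is thus represented by a Lagrangian sphere in a nearby fiber \cite{Don00,Sei03}. Transporting this sphere back along the path gives a Lagrangian sphere in $X$ in the required class.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:AG}]
The map $H_n(F)\to H_n(X)$ preserves intersection numbers. In both parts, the big quantum cohomology is generically semi-simple.

Let $n$ be odd. Then $H_n(X;\Q)=0$, so the intersection form of $F$ vanishes. By Lemma \ref{lem:adjacent}, an ICIS other than $A_1$ has two vanishing cycles with intersection number $\pm1$. So $p$ is a node.

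Let $n$ be even. By Proposition \ref{prop:lag}, the vanishing cycles map into $\cR$. They generate $H_n(F)$, so Theorem \ref{thm:SG}(1) shows that the intersection form of $F$ is semi-definite. Part (2) now follows from Theorem \ref{thm:semidef}.

If the singularity is not of type A, then Lemma \ref{lem:adjacent} gives four elements of $\cR$ that intersect according to the diagram $D_4$. Under the hypothesis of part (1), this contradicts Theorem \ref{thm:SG}(2).
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:index} and \ref{cor:lci}]
By Proposition \ref{prop:lag}, an $A_m$-singularity gives a component of $\cR$ of rank at least $m$. So Corollary \ref{cor:index} follows from Theorem \ref{thm:SG}(2).

A singularity that is not of type A gives four spheres with intersection diagram $D_4$. Their intersection matrix has rank $4$, and by Remark \ref{rem:graph} they fall under case (ii) of Theorem \ref{thm:general}. The resulting local factor has embedding dimension at least four and is not a complete intersection. This proves Corollary \ref{cor:lci}.
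\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}\label{sec:C}

Each degeneration below is a one-parameter family of equations that passes through $X_0$ and a general smooth member. We remove the finitely many other singular fibers from the base.

For odd $n$, a smooth quadric has semi-simple quantum cohomology \cite{Abr00} and degenerates to a cone with one node. This proves parts (1) and (2) in odd dimension.

Now let $n=2k$. Consider the divisors
\[
X_M=\{x^{\mathsf T}M(u)\,y=0\}\subset\PP^k\times\PP^k\times\PP^1 ,
\]
where $M(u)$ is a square matrix of size $k+1$ whose entries are polynomials of degree at most $d$, viewed as sections of $\cO(d)$. Suppose that $M(0)$ has corank one and that $\det M$ vanishes to order $m+1$ at $u=0$. After a change of bases depending holomorphically on $u$, we have $M=\diag(u^{m+1},1,\dots,1)$. If $m=0$, then $X_M$ is smooth along this fiber. If $m\geq1$, it has one singular point there, of type $A_m$:
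\begin{equation}\label{eq:Am}
u^{m+1}+x_1y_1+\dots+x_ky_k=0 .
\end{equation}

\begin{prop}\label{prop:divisor}
Let $d=ak$ with $a,k\geq1$, and let $M$ be general. There is an ample line bundle $\cO(w_1,w_2,w_3)$ such that $QH(X_M,\omega)$ is semi-simple for a K\"ahler form $\omega$ in its class.
\end{prop}

We first use the proposition, and prove it at the end of the section.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
Given $m$, take $d=ak\geq m+1$. Let $X_0$ be defined by $\diag(u^{m+1}p_0,p_1,\dots,p_k)$, where the $p_i$ are general polynomials such that all diagonal entries have degree $d$. Its only singular point is \eqref{eq:Am}. Now apply Proposition \ref{prop:divisor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
We use the following results on generic semi-simplicity of the big quantum cohomology.
\begin{itemize}
\item It holds for smooth projective toric varieties \cite{Iri07} and for rational surfaces \cite{Bay04}.
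\item It holds for smooth intersections of two quadrics of even dimension $n\geq4$ \cite[Theorem 1.4]{Hu21}.
\item If it holds for a smooth projective variety $W$ and a smooth subvariety $Z$ of codimension two, then it holds for the blow-up of $W$ along $Z$. Indeed, by \cite[Corollary 1.2]{Iri23}, the big quantum cohomology of the blow-up is the product of those of $W$ and $Z$, after an extension of Novikov rings and an invertible formal change of variables. These operations keep the discriminants \eqref{eq:disc} non-zero, since the exponential factors still distinguish the curve classes.
\end{itemize}

The case $A_m$ follows from part (1). For $\wt D_{n+3}$, a smooth intersection of two quadrics in $\PP^{n+2}$ degenerates to the projective cone over any smooth intersection of two quadrics in $\PP^{n+1}$. For $n=2$ the smooth fiber is a rational surface.

We realize the remaining singularities first for $n=2$, in pencils of rational surfaces that are hypersurfaces in a smooth projective toric threefold $P$.
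\begin{itemize}
\item For $D_m$, take divisors of bidegree $(2,m-1)$ in $\PP^2\times\PP^1$. The smooth ones are conic bundles over $\PP^1$. Let $X_0$ be
\[
p_0(u)z^2+u\,p_1(u)y^2+u^{m-1}x^2=0,
\]
with $p_0$, $p_1$ general of degrees $m-1$, $m-2$. Its only singular point is $u=y=z=0$, and it has type $D_m$.
\item For the others, homogenize the equation from Section \ref{sec:icis} with one more variable of weight one. This gives a cubic in $\PP^3$ for $\wt E_6$, a quartic in $\PP(1,1,1,2)$ for $\wt E_7$, and a sextic in $\PP(1,1,2,3)$ for $E_6$, $E_7$, $E_8$, $\wt E_8$. These surfaces have isolated singularities and miss the singular points of the ambient space. So we may take $P$ to be a toric resolution of the ambient space. The smooth members are del Pezzo surfaces.
\end{itemize}

It remains to raise the dimension by two. Let $Z_t=\{f_t=0\}$ be a degeneration of hypersurfaces in a smooth projective toric variety $P$, where the $f_t$ are sections of a line bundle $\mathcal L$. Let $w$ be a coordinate on $\PP^1$. For $t\neq0$, the blow-up of $P\times\PP^1$ along $Z_t\times\{0\}$ is the hypersurface
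\[
Z'_t=\{v_0f_t=v_1w\}
\]
in the projectivization of $\mathcal L\oplus\cO(1)$ over $P\times\PP^1$, with fiber coordinates $[v_0:v_1]$. This ambient space is again smooth, projective and toric. If the big quantum cohomology of $Z_t$ is generically semi-simple, then so is that of $Z'_t$.

The same equation defines $Z'_0$. It is smooth where $v_1\neq0$, and in the chart $v_0=1$ it reads $f_0=v_1w$. So the singularities of $Z'_0$ are those of $Z_0$ with two squares added. Induction on $n$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(3)]
For a constant matrix $M$ of size $k+1$, consider
\[
\{x^{\mathsf T}y=x^{\mathsf T}My=0\}\subset\PP^k\times\PP^k .
\]
This is a hyperplane section of the point-hyperplane incidence variety, with anti-canonical bundle $\cO(k-1,k-1)$. For $k$ even and $M$ general, Benedetti--Perrin \cite[Appendix]{BP22} proved that its small quantum cohomology is semi-simple when the two quantum parameters are equal, that is, for the anti-canonical form.

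A singular point is a pair of left and right eigenvectors of $M$ for the same eigenvalue, with $x^{\mathsf T}y=0$. Let $X_0$ be given by
\[
x^{\mathsf T}My=\sum_{i=0}^{m-1}x_iy_{i+1}+\sum_{j>m}\lambda_jx_jy_j,
\]
where the $\lambda_j$ are distinct and non-zero. Its only singular point is the origin of the chart $x_m=y_0=1$. In this chart, eliminate $x_0$ by means of $x^{\mathsf T}y=0$, and put $w_i=y_{i+1}-y_1y_i$ for $1\leq i<m$. The remaining equation is
\[
\sum_{i=1}^{m-1}(x_i-y_1^{m-i})w_i+\sum_{j>m}(\lambda_j-y_1)x_jy_j-y_1^{m+1}=0 .
\]
This is an $A_m$-singularity, and $X_0$ is Fano by adjunction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:divisor}]
Write $X=X_M$, and let $h_1,h_2,h_3$ be the hyperplane classes of the three factors. We first study the curves in the fibers of $X\to\PP^1$. They give an algebra with only simple and double points, and the sections will then split the double points.

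Put $\kappa=k(k+1)$ and $\nu=d(k+1)$. The projection $(x,y,u)\mapsto(y,u)$ has fiber $\PP^{k-1}$, except over the $\nu$ points with $M(u)y=0$, where the fiber is $\PP^k$. By the Lefschetz theorem $X$ has no odd cohomology, so
\[
\dim H^*(X)=\chi(X)=2\kappa+\nu .
\]

Weight a curve class $\beta$ by $q_1^{h_1\cdot\beta}q_2^{h_2\cdot\beta}q_3^{h_3\cdot\beta}$. Since $c_1(X)=kh_1+kh_2+(2-d)h_3$, the dimension axiom shows that the small quantum product is defined over $\C[q_1,q_2][[q_3]]$. Let $K$ be an algebraic closure of $K_0=\C(q_1,q_2)$, and set
\[
\widehat Q=H^*(X)\otimes K[[q_3]],\qquad Q=\widehat Q/q_3\widehat Q .
\]

\textit{Step 1: a smooth fiber.} Let $i\colon Y\to X$ be a smooth fiber of $X\to\PP^1$. It is the incidence variety in $\PP^k\times\PP^k$. Its cohomology has dimension $\kappa$ and is generated by $h_1,h_2$. So $i^*$ is surjective and $i_*$ is injective.

A stable map of $h_3$-degree zero that meets $Y$ lies in $Y$. It is unobstructed, because $Y$ is homogeneous and has trivial normal bundle. Summing over classes of $h_3$-degree zero, we get
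\[
\sum_\beta\langle i_*b,v,v'\rangle^X_\beta\,q^\beta=\sum_\beta\langle b,i^*v,i^*v'\rangle^Y_\beta\,q^\beta .
\]
So $i^*$ is a surjective algebra homomorphism from $Q$ to the quantum cohomology of $Y$ over $K$.

The quantum cohomology of $Y$ over $K_0$ is a field. For $k=1$ it is $K_0[h]/(h^2-q_1q_2)$. For $k\geq2$, by \cite[Proposition 7.2]{CP11}, it is obtained by localizing the quotient of $\C[h_1,h_2,q_1,q_2]$ by the relations
\[
\sum_{l=0}^kh_1^l(-h_2)^{k-l}=q_1+(-1)^kq_2,\qquad h_1^{k+1}=q_1(h_1+h_2).
\]
The first relation eliminates $q_2$ and the second is irreducible. So the localization is a domain of finite dimension over $K_0$, hence a field.

The $\kappa$ embeddings of this field into $K$ give distinct characters $\lambda_1,\dots,\lambda_\kappa$ of $Q$. As $\kappa\geq2$, none of them maps $H^*(X)$ into $K_0$. Let $Q_j$ be the local factor belonging to $\lambda_j$, with unit $1_j$, and write $Q=Q_1\times\dots\times Q_\kappa\times Q'$.

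By the divisor axiom, $h_3*v=h_3\cup v=i_*i^*v$ in $Q$. Therefore $z_j=h_3*1_j$ is non-zero and has square zero. So $\dim Q_j\geq2$ for all $j$, and $\dim Q'\leq\nu$.

\textit{Step 2: the vanishing cycles.} Let $J$ be a nilpotent Jordan block of size $k+1$. The matrix $u^dI+J$ has determinant $u^\nu$ and has corank one at $u=0$. So $X$ degenerates to a divisor with an $A_{\nu-1}$-singularity.

By Proposition \ref{prop:lag}, there is a connected set of rank $\nu-1$ in $\cR$ coming from its vanishing cycles. These are orthogonal to $h_1,h_2,h_3$, since the Milnor fiber lies in a ball in the ambient space. Their reflections thus preserve the weights of curve classes, and they are roots of $Q$. Apply Proposition \ref{prop:dichotomy}.

Suppose that case (ii) holds. Then there is a local factor of dimension at least $\nu+1$ whose character satisfies $v*\alpha*\alpha=\lambda(v)\,\alpha*\alpha$. The element $\alpha*\alpha$ is defined over $K_0$, so $\lambda$ maps $H^*(X)$ into $K_0$. The factor is therefore none of the $Q_j$. This contradicts $\dim Q'\leq\nu$.

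So case (i) holds, and $Q$ has $\nu$ one-dimensional factors. They all lie in $Q'$. Counting dimensions, we obtain
\[
Q'=K^\nu,\qquad Q_j=K[z_j]/(z_j^2).
\]

\textit{Step 3: the sections.} Lift the idempotents to $\widehat Q$. It becomes the product of $K[[q_3]]^\nu$ and $\kappa$ algebras $\widehat Q_j$ that are free of rank two. The algebra $\widehat Q_j$ has basis $1,\hat z_j$, where $\hat z_j$ is the component of $h_3$. Write
\[
h_3*h_3=q_3\sigma+O(q_3^2),\qquad\sigma\in H^*(X)\otimes\C[q_1,q_2].
\]
Then $\hat z_j^2=b_j\hat z_j+c_j$, with $b_j=O(q_3)$ and $c_j=\lambda_j(\sigma)q_3+O(q_3^2)$. The discriminant of $\widehat Q_j$ is
\[
b_j^2+4c_j=4\lambda_j(\sigma)q_3+O(q_3^2).
\]
We claim that $i^*\sigma\neq0$. Since $i^*\sigma$ lies in a field, it will follow that $\lambda_j(\sigma)\neq0$ for every $j$.

The coefficient of $q_1^a$ in the $H^0$-component of $\sigma$ is the Gromov--Witten count of curves of degree $(a,0,1)$ through a general point $(x_0,y_0,u_0)$. Such a curve lies in the fiber $X\cap\{y=y_0\}$. This fiber is the projectivization of the kernel of
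\[
M(u)y_0\colon\ \cO^{k+1}\longrightarrow\cO(d)\qquad\text{on }\PP^1 .
\]
For the vector $(1,u^a,u^{2a},\dots,u^{ka})$ the kernel is $\cO(-a)^k$. By semicontinuity, the same holds for the general vector $M(u)y_0$. So the fiber is $\PP^{k-1}\times\PP^1$, and on it $h_1=h+ah_3$, where $h$ is the hyperplane class of $\PP^{k-1}$.

The stable maps of degree $(a,0,1)$ in this fiber have $h$-degree zero, so they are the lines $\{\mathrm{pt}\}\times\PP^1$. Exactly one passes through the given point. Its normal bundle in $X$ is an extension of trivial bundles, hence trivial. The count is therefore $1$, and the claim follows.

\textit{Step 4: the polarization.} We have shown that the discriminant of the small quantum product is a non-zero element
\[
q_3^e\bigl(D_0(q_1,q_2)+O(q_3)\bigr)\in\C[q_1,q_2][[q_3]],\qquad D_0\neq0 .
\]
Choose positive integers $w_1,w_2$ with $D_0(T^{w_1},T^{w_2})\neq0$. Then choose an integer $w_3$ larger than the order of this polynomial in $T$. The discriminant remains non-zero under the substitution $q_l=T^{w_l}$. Hence $QH(X,\omega)$ is semi-simple for $[\omega]=w_1h_1+w_2h_2+w_3h_3$.
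\end{proof}

\end{document}
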